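\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the Lamy--Otto regularity theorem for Burgers'
equation, with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a bounded weak solution of Burgers' equation for which
$\mu=\partial_t(u^2/2)+\partial_x(u^3/3)$ is a Radon measure. Lamy and Otto
proved that the mean oscillation of $u$ decays algebraically at every point
where $\mu$ has finite $(1+\alpha)$-dimensional upper density. We obtain this
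theorem by testing $\mu$ against a single function of the potential of $u$.
The proof needs no viscosity solutions, no kinetic formulation and no
compactness, and it gives the exponent $\alpha/(\alpha+3)$, which is optimal.
A separate short argument recovers, with a better exponent, their estimate of
the distance from $u$ to entropy solutions.
\end{abstract}

\section{Introduction}\label{s:intro}

A bounded weak solution of Burgers' equation
\begin{equation}\label{eq:burgers}
\partial_t u+\partial_x\frac{u^2}{2}=0
\end{equation}
is an entropy solution if the distributions
\begin{equation*}
\mu_\eta=\partial_t\eta(u)+\partial_x q(u),\qquad q'(v)=v\,\eta'(v),
\end{equation*}
are nonpositive for all convex $\eta$. Such solutions are determined by their
initial data \cite{kruzkov}, and Oleinik's upper bound on $\partial_xu$
\cite{oleinik} places them in $BV_{\rm loc}$. Large deviation problems
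\cite{BBMN,mariani} lead to a wider class, in which the $\mu_\eta$ are only
required to be Radon measures.

Solutions in this class can fail to be $BV$. Still, De Lellis, Otto and
Westdickenberg \cite{DOW03} showed that they have a rectifiable jump set, away
from which their mean oscillation vanishes. One then asks whether the
$\mu_\eta$ are concentrated on the jump set, and how large the set of
non-Lebesgue points can be. Marconi \cite{marconiR} answered the first question
positively; see \cite{AMT} for extensions. This note concerns the answer that
Lamy and Otto \cite{LO} gave to the second.

Their result involves one entropy only. Throughout, $u$ is a bounded weak
solution of \eqref{eq:burgers} in an open set $\Omega\subset\R_t\times\R_x$, and
we assume that
\begin{equation}\label{eq:mu}
\mu=\partial_t\frac{u^2}{2}+\partial_x\frac{u^3}{3}
\quad\text{is a Radon measure in }\Omega .
\end{equation}
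We write $\mu=\mu_+-\mu_-$ for its Jordan decomposition and set
$L=\norm{u}_{L^\infty}$. For $z=(t,x)$ let $Q_r(z)=(t-r,t+r)\times(x-r,x+r)$,
let $Q_r=Q_r(0)$, and let $d(z)$ be the $\ell^\infty$ distance from $z$ to
$\Omega^c$. Following \cite{LO}, for $\alpha,K>0$ we put
\begin{equation*}
\Omega_{\alpha,K}=\left\{z\in\Omega\colon \abs{\mu}(Q_r(z))\le Kr^{1+\alpha}
\text{ for }0<r<\min(d(z),1)\right\}.
\end{equation*}

\begin{thm}\label{thm:main}
Let $u$ be a bounded weak solution of \eqref{eq:burgers} satisfying
\eqref{eq:mu}, let $\alpha,K>0$ and let $z\in\Omega_{\alpha,K}$. Then
\begin{equation*}
\left(\fint_{Q_r(z)}\Big|u-\fint_{Q_r(z)}u\Big|^2\right)^{1/2}
\le C\,r^{\frac{\alpha}{\alpha+3}}\qquad\text{for }0<r<d(z),
\end{equation*}
where $C$ depends only on $L$, $K$, $\alpha$ and $d(z)$.
\end{thm}

\begin{rem}\label{rem:exponent}
The main theorem of \cite{LO} (we refer to the arXiv version of April 2017)
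bounds the $L^1$ mean oscillation by $Cr^{\alpha/256}$. Since $u$ is bounded,
only $r\le1$ matters, so Theorem~\ref{thm:main} contains that statement for all
$\alpha\le253$. For $\alpha>253$ the printed statement is false: the example in
Appendix~\ref{a:sharp} shows that no exponent larger than $\alpha/(\alpha+3)$ is
possible. The proof in \cite[\S3]{LO} actually yields $\alpha/(\alpha+256)$,
which Theorem~\ref{thm:main} improves for every $\alpha>0$.
\end{rem}

\begin{cor}[\cite{LO}]\label{cor:leb}
Under assumption \eqref{eq:mu}, the non-Lebesgue points of $u$ form a set of
Hausdorff dimension at most one.
\end{cor}

Marconi \cite{marconiS} later found a kinetic proof of the dimension bound,
which works in any space dimension and was adapted to the eikonal equation in
\cite{LM}. It requires all the $\mu_\eta$ to be measures, and it relies on the
vanishing mean oscillation theorem of \cite{DOW03}. We know of no proof under
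\eqref{eq:mu} alone other than that of \cite{LO}. That proof goes through a
quantitative form of the fact that $\mu\le0$ characterizes entropy solutions
\cite{panov,DOW04}, and it combines an approximate comparison principle,
sup-convolutions, a compactness estimate, interpolation and Oleinik's bound.
We use none of these for Theorem~\ref{thm:main}. As the quantitative statement
is of interest in itself, we give it a separate short proof.

\begin{thm}\label{thm:entropy}
Let $u$ be a bounded weak solution of \eqref{eq:burgers} in $Q_1$ satisfying
\eqref{eq:mu}. There is an entropy solution $\zeta$ in $Q_1$ with
$\abs{\zeta}\le L$ and
\begin{equation*}
\int_{Q_{3/4}}\abs{u-\zeta}^4\le C\,\mu_+(Q_1)^{1/2},
\end{equation*}
where $C$ depends only on $L$.
\end{thm}

In particular $\int_{Q_{3/4}}\abs{u-\zeta}\le C\min(1,\mu_+(Q_1)^{1/8})$, which
implies the bound $C(1+\abs{\mu}(Q_1))^{1/5}\mu_+(Q_1)^{1/64}$ of \cite{LO}.

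Like \cite{DOW04,LO}, we work with the potential $h$ of $u$. On any convex open
subset of $\Omega$, equation \eqref{eq:burgers} provides a Lipschitz function
$h$ with
\begin{equation}\label{eq:h}
\partial_xh=u,\qquad \partial_th=-\frac{u^2}{2},
\end{equation}
that is, an almost everywhere solution of the Hamilton--Jacobi equation
$\partial_th+\frac12(\partial_xh)^2=0$. The idea behind Theorem~\ref{thm:main}
is as follows. Fix a time and an interval $I$. In a suitable Galilean frame,
$h$ vanishes at both ends of $I$ at that time. Because $h$ decreases in time,
the set $\{h<0\}$ avoids the ends of $I$ at all earlier times. A function of
$h$ can therefore act as the spatial cut-off in \eqref{eq:mu}, and the error it
creates has a favorable sign. This bounds the energy $\int u^2$ on
$I\cap\{h<0\}$. Reversing time bounds it on $I\cap\{h>0\}$.

Several ingredients are borrowed. The sign just mentioned is Tartar's div-curl
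inequality \cite{tartar}. Testing $\mu$ with a truncation of $h$ minus a smooth
function is the central device of \cite{DOW04}, made quantitative in \cite{LO}.
The combination of the multiplier $h$ with Galilean invariance appears in
\cite[\S3]{LO}, where it is credited to \cite{GO}. The passage from oscillation
in space to oscillation in time is standard and is done as in \cite[\S3]{LO}.
What we add is the choice of frame and level set, and the resulting estimate on
each time slice (Proposition~\ref{prop:slice}).

That estimate is proved in \S\ref{s:HJ}, and the theorems in \S\ref{s:proofs}.
The proof of Theorem~\ref{thm:main} consists of \S\ref{s:HJ} and the first
proof of \S\ref{s:proofs}, and it invokes no outside result.

\section{Estimates for the Hamilton--Jacobi potential}\label{s:HJ}

Let $U\subset\Omega$ be convex and open, and let $h$ satisfy \eqref{eq:h} in
$U$. We choose the representative of $u$ given by
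$u(t,\cdot)=\partial_xh(t,\cdot)$ for \emph{every} $t$. Then
$\abs{u(t,\cdot)}\le L$, and $t\mapsto u(t,\cdot)$ is weakly-$*$ continuous
because $h$ is continuous. For the same reason, $h(\cdot,x)$ is nonincreasing
for every $x$. By mollification, \eqref{eq:mu} gives
\begin{equation}\label{eq:test}
\int\varphi\,d\mu=-\int\Big(\frac{u^2}{2}\,\partial_t\varphi
+\frac{u^3}{3}\,\partial_x\varphi\Big)
\end{equation}
for every Lipschitz function $\varphi$ with compact support in $\Omega$.

\begin{prop}\label{prop:slice}
Let $I$ be a bounded open interval, $t_0\in\R$, $T>0$ and $c\in\R$. Suppose that
the parallelogram
\begin{equation*}
P=\{(t,x)\colon\abs{t-t_0}<T,\ x-c(t-t_0)\in I\}
\end{equation*}
has its closure in $U$, and that $c=\fint_Iu(t_0,x)\,dx$. Then
\begin{equation}\label{eq:slice}
\fint_I(u(t_0,x)-c)^2\,dx\le\frac{4\abs{\mu}(P)}{\abs{I}}+\frac{\abs{I}^2}{T^2}.
\end{equation}
\end{prop}

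The proposition is the sum of two one-sided estimates, which are mirror images
of each other in time. We write $s_\pm=\max(\pm s,0)$.

\begin{lem}\label{lem:onesided}
Let $R=(-T,0)\times I$ have its closure in $U$, and suppose that $h(0,\cdot)$
vanishes at both ends of $I$. Then
\begin{equation}\label{eq:onesided}
\frac12\int_{I\cap\{h(0,\cdot)<0\}}u(0,x)^2\,dx
\le\mu_+(R)+\frac1T\int_Ih_-(0,x)\,dx .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:onesided}]
Take a nonincreasing $\Phi\in C^1(\R;[0,1])$ that vanishes on $[0,\infty)$, and
set
\begin{equation*}
E(t)=\frac12\int_I\Phi(h(t,x))\,u(t,x)^2\,dx\ \ge0 .
\end{equation*}

\textbf{Step 1.} The time integral of $E$.

Since $u^2/2=-\partial_th$ and $\Phi\le\mathbf 1_{(-\infty,0)}$, we have
\begin{equation}\label{eq:intE}
\int_{-T}^0E\,dt=\int_I\int_{h(0,x)}^{h(-T,x)}\Phi(s)\,ds\,dx
\le\int_Ih_-(0,x)\,dx .
\end{equation}

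\textbf{Step 2.} The test function.

For $0<\delta<T$, let $\psi$ be affine on $[-T,-\delta]$ and on $[-\delta,0]$,
with $\psi(-T)=\psi(0)=0$ and $\psi(-\delta)=1$. As $h$ is nonincreasing in
time, $h\ge0$ on the two sides $[-T,0]\times\partial I$. Hence
$\varphi=\psi(t)\Phi(h)$ vanishes on $\partial R$, and its extension by zero
outside $R$ is admissible in \eqref{eq:test}. By \eqref{eq:h},
\begin{equation*}
\frac{u^2}{2}\,\partial_th+\frac{u^3}{3}\,\partial_xh=\frac{u^4}{12}.
\end{equation*}
Using $0\le\varphi\le1$ and $\Phi'\le0$, we find
\begin{align*}
\mu_+(R)\ge\int\varphi\,d\mu
&=-\int_{-T}^0\psi'E\,dt-\frac1{12}\int_R\psi\,\Phi'(h)\,u^4\\
&\ge\frac1\delta\int_{-\delta}^0E\,dt-\frac1{T-\delta}\int_{-T}^{0}E\,dt .
\end{align*}

\textbf{Step 3.} Conclusion.

As $t\to0$, $\Phi(h(t,\cdot))$ converges uniformly and $u(t,\cdot)$ converges
weakly-$*$. The inequality $u(t,\cdot)^2\ge2u(t,\cdot)u(0,\cdot)-u(0,\cdot)^2$
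therefore gives $\liminf_{t\to0}E(t)\ge E(0)$. Letting $\delta\to0$ in Step~2
and using \eqref{eq:intE}, we see that $E(0)$ is at most the right-hand side of
\eqref{eq:onesided}. Finally let $\Phi$ increase to
$\mathbf 1_{(-\infty,0)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slice}]
Replace $u$ and $h$ by
\begin{equation*}
u(t_0+t,x+ct)-c\qquad\text{and}\qquad h(t_0+t,x+ct)-cx-\tfrac12c^2t .
\end{equation*}
This preserves \eqref{eq:burgers} and \eqref{eq:h}. The new entropy production
is the image of $\mu$ under the area-preserving change of variables, because
\begin{equation*}
(\partial_t+c\,\partial_x)\frac{(u-c)^2}{2}+\partial_x\frac{(u-c)^3}{3}
=\mu-c\Big(\partial_tu+\partial_x\frac{u^2}{2}\Big)=\mu .
\end{equation*}
So we may assume $t_0=c=0$. Then $h(0,\cdot)$ takes the same value at the two
ends of $I$, and we normalize this value to be $0$.

Apply Lemma~\ref{lem:onesided} to $u$, and also to the solution $-u(-t,x)$,
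whose potential is $-h(-t,x)$ and whose entropy production is the reflection of
$-\mu$. Add the two inequalities. Since $u(0,\cdot)=0$ almost everywhere on
$\{h(0,\cdot)=0\}$, we obtain, at time $t=0$,
\begin{equation*}
\frac12\int_Iu^2\le\abs{\mu}(P)+\frac1T\int_I\abs{h}.
\end{equation*}
As $h(0,\cdot)$ vanishes at both ends of $I$, it is bounded on $I$ by
$\frac12\int_I\abs{u}$. Thus
\begin{equation*}
\frac1T\int_I\abs{h}\le\frac{\abs{I}}{2T}\int_I\abs{u}
\le\frac14\int_Iu^2+\frac{\abs{I}^3}{4T^2},
\end{equation*}
and \eqref{eq:slice} follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:entropy}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $z=0$, and put $\beta=\alpha/(\alpha+3)$, $d=\min(d(z),1)$ and $U=Q_d$.
Define $r_0<1$ by $(2+L)r_0^{1-\beta}=d$. For $r\ge r_0$ the quantity to be
estimated is at most $L\le L(r/r_0)^\beta$, so let $r<r_0$. We write
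$I=(-r,r)$, $\norm{f}=(\fint_If^2)^{1/2}$ and $c(t)=\fint_Iu(t,x)\,dx$.

\textbf{Step 1.} Oscillation in space.

Take $T=r^{1-\beta}\ge r$. For $\abs{t}<r$, the parallelogram of
Proposition~\ref{prop:slice} with $t_0=t$ and $c=c(t)$ lies in $Q_{(2+L)T}$,
and $(2+L)T<d$. Since $T^{1+\alpha}/r=r^2/T^2=r^{2\beta}$, estimate
\eqref{eq:slice} gives
\begin{equation}\label{eq:space}
\norm{u(t,\cdot)-c(t)}\le Ar^\beta\quad\text{for }\abs{t}<r,
\qquad A^2=2K(2+L)^{1+\alpha}+4 .
\end{equation}

\textbf{Step 2.} Oscillation in time.

Let $\theta(x)=r^{-2}(r-\abs{x})_+$, which has integral one, and let
\begin{equation*}
m(t)=\int_Iu(t,x)\,\theta(x)\,dx=-\int_Ih(t,x)\,\theta'(x)\,dx .
\end{equation*}
From $\theta\le1/r$ and \eqref{eq:space} we get
$\abs{m(t)-c(t)}\le2Ar^\beta$. Moreover $m$ is Lipschitz and, since $\theta'$
has integral zero, for almost every $\abs{t}<r$
\begin{equation*}
\abs{m'(t)}=\frac12\abs{\int_I\big(u(t,x)^2-c(t)^2\big)\theta'(x)\,dx}
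\le\frac{2L}{r}\,Ar^\beta .
\end{equation*}
Hence $\norm{u(t,\cdot)-m(0)}\le(3+2L)Ar^\beta$ for all $\abs{t}<r$. Average the
square of this inequality over $t$, and recall that the mean of $u$ is its best
constant approximation in $L^2(Q_r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:leb}]
Fix $\alpha>0$. Because $\abs{\mu}$ is a Radon measure, the set of $z$ with
$\limsup_{r\to0}r^{-1-\alpha}\abs{\mu}(Q_r(z))=\infty$ is
$\mathcal H^{1+\alpha}$-negligible \cite[Theorem~2.56]{AFP}. Any other point
$z$ belongs to some $\Omega_{\alpha,K}$ once $\Omega$ is replaced by a small
square around $z$. By Theorem~\ref{thm:main}, the means of $u$ over
$Q_{2^{-k}}(z)$ then have summable increments, and their limit is a Lebesgue
value of $u$ at $z$. Let $\alpha\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Put $M=\mu_+(Q_1)$. We may assume $L>0$ and $M\le1$, since otherwise $\zeta=0$
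will do. Let $h$ be the potential of $u$ on $\overline{Q_1}$, and let $\Gamma$
be the union of the three closed sides $\{t=-1\}$, $\{x=\pm1\}$ of the square.

We will use the following computation twice. Let $g$ be a Lipschitz function
with $\nabla g=(-v^2/2,v)$, and set
\begin{equation*}
w=g-h,\qquad F=\Big(\frac{u^2-v^2}{2},\frac{u^3-v^3}{3}\Big).
\end{equation*}
Then $\operatorname{div}F$ is $\mu$ minus the entropy production of $v$, and
\begin{equation}\label{eq:divcurl}
F_1=\partial_tw,\qquad -F\cdot\nabla w=\frac{(u-v)^4}{12}.
\end{equation}

\textbf{Step 1.} Construction of $\zeta$.

We use a truncated Hopf--Lax formula (compare \cite[\S11]{lions}). Let
\begin{equation*}
S(t,x)=\max_{\abs{c}\le L}\Big(cx-\frac{c^2}{2}t\Big),\qquad
\bar h(z)=\min_{z'\in\Gamma}\big(h(z')+S(z-z')\big).
\end{equation*}
Off the half-line $\{t\le0,\ x=0\}$ the maximizing $c$ is unique. It equals
$x/t$ truncated to $[-L,L]$ if $t>0$, and $L\operatorname{sign}x$ if $t\le0$.
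So off this half-line $\nabla S=(-c^2/2,c)$ is locally Lipschitz. If $z$ ranges
over a compact subset of $Q_1$ and $z'\in\Gamma$, then $z-z'$ stays away from
the half-line. Consequently the Lipschitz function $\bar h$ is locally
semiconcave in $Q_1$, and wherever it is differentiable its gradient has the
form $(-\zeta^2/2,\zeta)$ with $\abs{\zeta}\le L$. Thus $\zeta$ is a
$BV_{\rm loc}$ weak solution of \eqref{eq:burgers} whose jumps in $x$ are all
downward. By the $BV$ chain rule it is an entropy solution.

By \eqref{eq:h} we have $\nabla h\cdot\xi\le S(\xi)$ almost everywhere for each
$\xi\in\R^2$, so
\begin{equation}\label{eq:sub}
h(z)-h(z')\le S(z-z')\qquad\text{for }z,z'\in\overline{Q_1}.
\end{equation}
In particular $\bar h\ge h$.

\textbf{Step 2.} We claim that $\bar h-h\le(12LM)^{1/2}$ in $Q_1$.

Fix $z_0=(t_0,x_0)\in Q_1$, let $\lambda=\bar h(z_0)-h(z_0)$, and take
$g(z)=\bar h(z_0)-S(z_0-z)$. Then $w\le0$ on $\Gamma$ by the definition of
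$\bar h$, and $w\le\lambda=w(z_0)$ by \eqref{eq:sub}. In $V=Q_1\cap\{t<t_0\}$
the function $v=\partial_xg$ is a locally Lipschitz solution of
\eqref{eq:burgers}, so $\operatorname{div}F=\mu$ there.

The Lipschitz function $\varphi=(t_0-t)w_+$ vanishes on $\partial V$ and
satisfies $0\le\varphi\le2\lambda$ in $V$. By \eqref{eq:divcurl},
$-F\cdot\nabla\varphi\ge w_+\partial_tw$. Testing $\operatorname{div}F=\mu$
with $(\varphi-\varepsilon)_+$ and letting $\varepsilon\to0$, we get
\begin{equation*}
\frac12\int_{-1}^1w_+(t_0,x)^2\,dx\le-\int_VF\cdot\nabla\varphi\le2\lambda M .
\end{equation*}
The function $w(t_0,\cdot)$ is $2L$-Lipschitz, equals $\lambda$ at $x_0$, and is
nonpositive at $\pm1$. So the left-hand side is at least $\lambda^3/(6L)$, and
the claim follows.

\textbf{Step 3.} Conclusion.

Now take $g=\bar h$ and $v=\zeta$, so that $0\le w\le(12LM)^{1/2}$. Let
$\bar\mu\le0$ be the entropy production of $\zeta$. Choose
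$\chi\in C_c^\infty(Q_1;[0,1])$ with $\chi=1$ on $Q_{3/4}$. Formula
\eqref{eq:test} for $\zeta$ shows that
$\int\chi\,d\abs{\bar\mu}=-\int\chi\,d\bar\mu\le C$. Testing
$\operatorname{div}F=\mu-\bar\mu$ with $\chi w$ and using \eqref{eq:divcurl},
we conclude that
\begin{align*}
\frac1{12}\int\chi\,(u-\zeta)^4
&=\int\chi w\,d(\mu-\bar\mu)+\int w\,F\cdot\nabla\chi\\
&\le(12LM)^{1/2}(M+C)\le C'M^{1/2},
\end{align*}
with constants that depend only on $L$.
\end{proof}

\appendix

\section{Optimality of the exponent}\label{a:sharp}

Let $\alpha>0$ and $\beta=\alpha/(\alpha+3)$. We consider the self-similar
solution that forms a shock at the origin from the profile
$-\abs{x}^\beta\operatorname{sign}x$. For $x>0$ and $t\in\R$, let $s(t,x)$ be
the unique positive root of
\begin{equation*}
s^{1+3/\alpha}-ts=x,
\end{equation*}
and set $u(t,\pm x)=\mp s(t,x)$. At the root, the $s$-derivative of the
left-hand side exceeds $x/s>0$. So $u$ is smooth off $\{x=0\}$, where it solves
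\eqref{eq:burgers} because $\partial_ts=s\,\partial_xs$. Its traces at
$x=0^\pm$ are $\mp t_+^{\alpha/3}$. Hence $u$ is a bounded weak solution in
$\Omega=Q_1$, and $\mu$ is the measure $-\frac23t_+^\alpha\,dt$ on the line
$\{x=0\}$. In particular $0\in\Omega_{\alpha,1}$.

On the other hand, $u$ has mean zero on $Q_r$, and
$\abs{u(t,x)}\ge\abs{x}^\beta$ for $t\ge0$. Therefore
\begin{equation*}
\fint_{Q_r}\Big|u-\fint_{Q_r}u\Big|\ge\frac{r^\beta}{2(1+\beta)}
\qquad\text{for }0<r<1 .
\end{equation*}

\begin{thebibliography}{99}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara,
\emph{Functions of bounded variation and free discontinuity problems},
Oxford University Press, 2000.

\bibitem{AMT}
F.~Ancona, E.~Marconi and L.~Talamini,
On the structure of entropy dissipation and regularity for quasi-entropy
solutions to 1d scalar conservation laws and to isentropic Euler system with
$\gamma=3$, arXiv:2601.03739.

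\bibitem{BBMN}
G.~Bellettini, L.~Bertini, M.~Mariani and M.~Novaga,
$\Gamma$-entropy cost for scalar conservation laws,
\emph{Arch. Ration. Mech. Anal.} 195 (2010), 261--309.

\bibitem{DOW03}
C.~De~Lellis, F.~Otto and M.~Westdickenberg,
Structure of entropy solutions for multi-dimensional scalar conservation laws,
\emph{Arch. Ration. Mech. Anal.} 170 (2003), 137--184.

\bibitem{DOW04}
C.~De~Lellis, F.~Otto and M.~Westdickenberg,
Minimal entropy conditions for Burgers equation,
\emph{Quart. Appl. Math.} 62 (2004), 687--700.

\bibitem{GO}
L.~Giacomelli and F.~Otto,
New bounds for the Kuramoto--Sivashinsky equation,
\emph{Comm. Pure Appl. Math.} 58 (2005), 297--318.

\bibitem{kruzkov}
S.~N.~Kru\v{z}kov,
First order quasilinear equations in several independent variables,
\emph{Mat. Sb.} 81 (1970), 228--255.

\bibitem{LM}
X.~Lamy and E.~Marconi,
On Lebesgue points of entropy solutions to the eikonal equation,
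arXiv:2211.11522.

\bibitem{LO}
X.~Lamy and F.~Otto,
On the regularity of weak solutions to Burgers' equation with finite entropy
production, \emph{Calc. Var. Partial Differential Equations} 57 (2018);
arXiv:1704.07633.

\bibitem{lions}
P.-L.~Lions,
\emph{Generalized solutions of Hamilton--Jacobi equations}, Pitman, 1982.

\bibitem{marconiS}
E.~Marconi,
On the structure of weak solutions to scalar conservation laws with finite
entropy production, \emph{Calc. Var. Partial Differential Equations} 61 (2022),
no.~32; arXiv:1909.07257.

\bibitem{marconiR}
E.~Marconi,
The rectifiability of the entropy defect measure for Burgers equation,
\emph{J. Funct. Anal.} 283 (2022), 109568.

\bibitem{mariani}
M.~Mariani,
Large deviations principles for stochastic scalar conservation laws,
\emph{Probab. Theory Related Fields} 147 (2010), 607--648.

\bibitem{oleinik}
O.~A.~Oleinik,
Discontinuous solutions of non-linear differential equations,
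\emph{Uspekhi Mat. Nauk} 12 (1957), 3--73.

\bibitem{panov}
E.~Yu.~Panov,
Uniqueness of the solution of the Cauchy problem for a first order quasilinear
equation with one admissible strictly convex entropy,
\emph{Math. Notes} 55 (1994), 517--525.

\bibitem{tartar}
L.~Tartar,
The compensated compactness method applied to systems of conservation laws,
in \emph{Systems of nonlinear partial differential equations}, Reidel, 1983,
263--285.

\end{thebibliography}

\end{document}
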